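# Exact Solutions and Quantum Defect Theory for Inverse-Power and Lennard-Jones Potentials with Arbitrary Real Exponents

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the radial Schrödinger equation for every finite sum of inverse powers $\sum_j C_j/r^{n_j}$, with arbitrary real exponents $n_j>2$, in every dimension $d\ge2$ and at every nonzero energy. The Jost function is a Fredholm determinant with an explicit kernel built from Gamma functions and cosecants, and the same kernel gives the wave functions. No characteristic exponent has to be found. The result covers Lennard-Jones potentials and multi-term dispersion tails. For a single power $\pm1/r^n$, the determinant becomes an explicit Mellin–Barnes series with a factorial error bound at all energies. One function then supplies the phase shifts, bound states and capture probabilities for both signs of the potential. We also prove that, for irrational $n$, the power-series solution can diverge at every nonzero energy.

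## 1. Introduction

Inverse-power interactions control the collisions of cold atoms, ions and molecules. In polar molecular gases, external fields can set the sign and strength of a van der Waals term and combine it with a dipolar one [1]. Quantum defect theory (QDT) describes such collisions through a few short-range parameters, provided the equation for the long-range potential can be solved.

Gao solved the $-1/r^6$ and $1/r^3$ problems by Neumann expansions [2]. Jie, Chen, Chen and Qi extended his method to $\pm1/r^6$ in two and three dimensions, and noted that the Lennard-Jones potential lies outside its scope [3]. Related expansions treat an added dipolar term [4], a harmonic trap [5], and $1/r^3$ with an attractive $1/r^2$ term [6]. Sesma treated the $(12,6)$ potential with Floquet solutions, whose indices and coefficients are found by Newton iteration [7]. All these methods need commensurate exponents and an implicitly defined characteristic exponent.

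Less is available for general exponents. Gao formulated the structure of QDT for $-1/r^n$ with any $n>2$, without explicit all-energy formulas for its functions [8]. A single power is equivalent to the generalized Mathieu equation, whose Wronskian Zamolodchikov related to a nonlinear integral equation [9]. Low-energy asymptotic expansions are known for broad classes of potentials [10].

Here we remove the restrictions on the exponents and on the number of terms, and we eliminate the characteristic exponent. In the variable $\ln r$, the energy term and the potential act as two walls on opposite sides. We sum the multiple scattering between them. Two ingredients are borrowed: the two-scatterer determinant identity used for Casimir energies [11], and the Gamma-function form of the Hankel transform [12]. To our knowledge, the resulting formulas are new even for $n=6$.

Section 2 states the solutions. Section 3 builds the QDT and compares its threshold limits with Ref. [3]. Section 4 concludes, and the appendices contain the proofs.

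## 2. Solutions of the Schrödinger equation

For reduced mass $\mu$, energy $E$ and finitely many exponents $n_0>n_1>\dots>2$, the radial equation is

$$\left[\frac{d^2}{dr^2}-\frac{\lambda^2-1/4}{r^2}-\sum_{j\ge0}\frac{g_j}{r^{n_j}}-\kappa^2\right]u=0. \tag{1}$$

Here $g_j=2\mu C_j/\hbar^2$, $\kappa^2=-k^2=-2\mu E/\hbar^2$ and $\lambda=l+d/2-1$. Thus $\lambda=|m|$ in 2D and $\lambda=l+1/2$ in 3D. With $r=e^x$ and $u=\sqrt r\,\psi$,

$$-\psi''+(\lambda^2+U+V)\psi=0,\qquad U=\kappa^2e^{ax},\qquad V=\sum_{j\ge0}g_je^{-b_jx}, \tag{2}$$

where $a=2$ and $b_j=n_j-2$. We write $b=b_0$ and

$$\xi=\kappa^2/a^2,\qquad \eta=g_0/b^2,\qquad t=\xi^{1/a}\eta^{1/b}. \tag{3}$$

Let $g_j$ be real for $j\ge1$, and allow $\xi,\eta\ne0$ with $|\arg\xi|,|\arg\eta|\le\pi$. Table 1 lists the physical cases.

| Leading term | $E<0$ | $E>0$ |
|---|---|---|
| Repulsive | $0$ | $\pm\pi/2$ |
| Attractive | $\pm\pi/b$ | $\pm\pi/2\pm\pi/b$ |

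*Table 1. Values of $\arg t$. The signs are independent.*

Two solutions are fixed by

$$\chi\sim K_\lambda(\kappa e^x)\quad(x\to+\infty),\qquad \varphi\sim V^{-1/4}\exp\int_{x_0}^xV^{1/2}\quad(x\to-\infty), \tag{4}$$

where $x_0$ lies to the left of all real zeros of $V$. The short-range form of $\varphi$ is independent of energy. It is the regular solution for $g_0>0$, and a travelling wave for $\arg g_0=\pm\pi$.

The Liouville–Green theorem [13] applies at both ends. The error-control integrals converge, and $U^{1/2}$ and $V^{1/2}$ have nonnegative real parts there, since $\operatorname{Im}V$ has a fixed sign. The associated Volterra series converge locally uniformly in the parameters. Hence $\chi$ and $\varphi$ are entire in $\lambda$, holomorphic in $\kappa$ and the couplings inside the stated range, and continuous up to its boundary.

We seek the Wronskian and the Green function,

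$$F=W[\chi,\varphi]=\chi\varphi'-\chi'\varphi,\qquad G(x,x')=\varphi(x_<)\chi(x_>)/F. \tag{5}$$

The product $FG$ contains both solutions.

### 2.1 Determinant solution for a sum of powers

Put $\hat v(z)=\int e^{-zx}v(x)\,dx$, and let $\rho(\partial)$ multiply $\hat v(z)$ by $\rho(z)$ for $z\in i\mathbb R$. Define

$$m_a(z)=\frac{\Gamma\big(\frac{\lambda-z}{a}\big)}{a\,\Gamma\big(1+\frac{\lambda+z}{a}\big)},\qquad \sigma_a(z)=\frac{\pi}{a\sin(\pi z/a)},\qquad \Omega(z)=(\lambda^2-z^2)\,m_a(z)m_b(z), \tag{6}$$

with $m_b$ and $\sigma_b$ defined in the same way. For $|\arg\xi|,|\arg\eta|<\pi$, set

$$f=\frac{\xi e^{ax}}{1+\xi e^{ax}},\qquad R=\frac1{1+\eta e^{-bx}},\qquad h_j=g_je^{-b_jx}R. \tag{7}$$

Their transforms are cosecants:

$$\hat f(z)=\xi^{z/a}\sigma_a(z),\qquad \hat h_j(z)=g_j\,\eta^{-(z+b_j)/b}\,\sigma_b(z+b_j), \tag{8}$$

for $0<\operatorname{Re}z<a$ and $0<\operatorname{Re}z+b_j<b$, respectively. On $L^2(\mathbb R)$, introduce

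$$\mathcal Y=\sum_{j\ge1}m_b(\partial)\,m_b(-\partial-b_j)\,h_j,\qquad \mathcal X=\Omega(\partial)\,f\sum_{j\ge0}m_a(-\partial)\,m_b(-\partial-b_j)\,h_j. \tag{9}$$

Fix an integer $p>b/[2(b-b_1)]$, or $p=1$ for a single power, and define

$$\mathcal D=\det\left[(1+\mathcal Y-\mathcal X)\exp\sum_{\ell=1}^{p-1}\frac{(-\mathcal Y)^\ell}{\ell}\right]. \tag{10}$$

For the $(12,6)$ potential and for $C_6/r^6+C_3/r^3$, one can take $p=1$. Then $\mathcal D=\det(1+\mathcal Y-\mathcal X)$.

Appendix A shows that $\mathcal D$ exists for $\lambda>0$, also for complex $g_j$. It is unchanged by the translation

$$(\xi,g_j)\to(\xi e^{as},\,g_je^{-b_js}).$$

Taking $s$ imaginary therefore extends it to all $|\arg t|<\pi/a+\pi/b$. This includes every entry of Table 1 except $\pm(\pi/2+\pi/b)$.

**Theorem 1.** *For $\lambda>0$ and arbitrary real exponents $n_j>2$,*

$$\kappa^\lambda F(\kappa)=C\,\mathcal D(\kappa), \tag{11}$$

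*where $C\neq0$ is independent of $\kappa$. At $\arg t=\pm(\pi/2+\pi/b)$, $\mathcal D$ means its limit from inside the sector, which exists. For $|\arg\xi|,|\arg\eta|<\pi$ and $F\ne0$,*

$$G(x,x')=\big\langle v_x,\;R\,(1+\mathcal Y-\mathcal X)^{-1}(1-P)\,v_{x'}\big\rangle_{L^2}, \tag{12}$$

*where $P=\Omega(\partial)f\,\Omega(-\partial)$ and $v_x(s)=J_{2\lambda/b}(2e^{b(s-x)/2})$.*

On the boundary, $G$ is the limit of Eq. (12). For the 2D $s$ wave, $F(\kappa_1)/F(\kappa_2)$ is the limit of $\mathcal D(\kappa_1)/\mathcal D(\kappa_2)$ as $\lambda\to0^+$, because $F$ is entire in $\lambda$.

### 2.2 Mellin–Barnes series for a single power

For $V=g_0e^{-bx}$, the solution is a series of explicit integrals that converges on the boundary as well. Put $\nu=2\lambda/b$ and normalize $\varphi\sim K_\nu(2\eta^{1/2}e^{-bx/2})$. Choose

$$\frac{ab}{2(a+b)}<c<\frac{\min(a,b)}2. \tag{13}$$

Let $\mathcal C$ be the upward line $\operatorname{Re}z=c$. If $\lambda\le c$, indent it within a strip $0<c_0\le\operatorname{Re}z\le c$ so that it passes to the left of $z=\lambda$. Otherwise put $c_0=c$. With $d\omega(z)=\Omega(z)\,dz/2\pi i$, define $D_0=1$ and

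$$D_N(t)=\frac1{(N!)^2}\int_{\mathcal C^{2N}}\det\big[\sigma_a(z_j+w_{j'})\big]\det\big[\sigma_b(z_j+w_{j'})\big]\prod_{j=1}^Nt^{z_j+w_j}\,d\omega(z_j)\,d\omega(w_j). \tag{14}$$

**Theorem 2.** *Let $n_0>2$ be real, $\lambda>0$, and $|\arg\xi|,|\arg\eta|\le\pi$.*

*(i) The integrals converge absolutely, and*

$$|D_N|\le\frac{(\Lambda T)^N}{N!},\qquad T=\max(|t|^{2c},|t|^{2c_0}),\qquad \Lambda=\frac{4\pi^2e}{ab\,s_as_b}\Big(\int_{\mathcal C}|d\omega|\Big)^2. \tag{15}$$

*Here $s_a$ and $s_b$ are the minima of $\sin(\pi\zeta/a)$ and $\sin(\pi\zeta/b)$ on $2c_0\le\zeta\le2c$.*

*(ii) The Wronskian is*

$$F=\frac{b}{2\varrho}\,t^{-\lambda}D(t),\qquad D=\sum_{N\ge0}(-1)^ND_N,\qquad \varrho=\frac{2\lambda}{\Gamma(1+\lambda)\Gamma(1+\nu)}. \tag{16}$$

*For $\lambda=0$, $F=\frac b4\,\partial_\lambda D|_{\lambda=0}$. The derivative may be taken term by term after moving $\mathcal C$ onto $\operatorname{Re}z=c$.*

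*(iii) Let $\Sigma_a$ and $\Sigma_b$ have kernels $\xi^{(z+w)/a}\sigma_a(z+w)$ and $\eta^{(z+w)/b}\sigma_b(z+w)$ on $\mathcal C$, with measure $dw/2\pi i$. Put $e_a^x(z)=m_a(z)e^{zx}$ and $e_b^x(z)=m_b(z)e^{-zx}$. The system*

$$\Phi_a=\Sigma_a(e_a^{x'}-\Omega\Phi_b),\qquad \Phi_b=\Sigma_b(e_b^{x'}-\Omega\Phi_a) \tag{17}$$

*has Fredholm determinant $D$. When $D\ne0$, its bounded solution gives*

$$G(x,x')=\frac{e^{-\lambda|x-x'|}}{2\lambda}-\int_{\mathcal C}\big(e_a^x\Phi_a+e_b^x\Phi_b\big)\frac{dz}{2\pi i}. \tag{18}$$

Stopping the series for $D$ at order $N$ leaves an error of at most $e^{\Lambda T}(\Lambda T)^{N+1}/(N+1)!$, at any energy.

### 2.3 Asymptotic behavior at low energy

The leading threshold laws are known, and we derive them here as checks.

For $\lambda<c$, moving $\mathcal C$ onto $\operatorname{Re}z=c$ adds a point mass $\varrho$ at $z=\lambda$ to $d\omega$. The determinants vanish when two $z_j$ or two $w_j$ coincide. Hence

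$$D=1-\frac{\Gamma(1-\lambda)\Gamma(1-\nu)}{\Gamma(1+\lambda)\Gamma(1+\nu)}\,t^{2\lambda}+O(|t|^{\lambda+c}). \tag{19}$$

At $\lambda=0$, with Euler's constant $\gamma$, this gives

$$F=-\tfrac b2\left[\ln t+(1+2/b)\gamma\right]+o(1). \tag{20}$$

For $b>2$ and $\lambda>1$, the terms with $N\ge2$ are $O(|t|^{4c})=o(|t|^2)$. In $D_1$, the first pole is at $z+w=2$. There Eq. (A2) gives $\Omega(z)\Omega(2-z)=4m_b(z)m_b(2-z)$. By Parseval's formula, the remaining integral is a Weber–Schafheitlin integral of $J_\nu^2$. With $\epsilon=2/b$,

$$D=1-\frac{\epsilon\,4^\epsilon\,\Gamma(1-\epsilon)\Gamma(\frac12+\epsilon)\Gamma(\nu-\epsilon)}{\sqrt\pi\,\Gamma(1+\nu+\epsilon)}\,t^2+o(|t|^2). \tag{21}$$

## 3. Quantum defect theory for arbitrary exponents

### 3.1 Quantum defect parameter $K_c$

For a repulsive core, the physical solution is $\varphi$, and its Jost function is $\mathcal J=\mathcal D$. No short-range parameter is needed.

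For an attractive leading term, let subscripts $\pm$ denote $\arg g_0=\pm\pi$. The determinant is real for $\xi,\eta>0$. Schwarz reflection then gives $\mathcal D_-(\kappa)=\overline{\mathcal D_+(\bar\kappa)}$ and $C_-=\overline{C_+}$. We parametrize the short-range boundary condition by

$$\psi=(K_c+i)\frac{\varphi_+}{C_+}+(K_c-i)\frac{\varphi_-}{C_-}. \tag{22}$$

This solution is real for real $K_c$ and real energy. By Theorem 1, its Jost function $\kappa^\lambda W[\chi,\psi]$ is

$$\mathcal J=(K_c+i)\,\mathcal D_++(K_c-i)\,\mathcal D_-. \tag{23}$$

For a single power, $\mathcal D_\pm=D(\tfrac\kappa2|\eta|^{1/b}e^{\pm i\pi/b})$, and $C_\pm$ is a positive multiple of $e^{\mp i\pi\nu/2}$. Expressing $K_\nu(\pm iy)$ through Hankel functions shows that, at short range,

$$\psi\propto J_\nu(y)-K_cY_\nu(y),\qquad y=2|\eta|^{1/2}r^{-b/2}.$$

For $n=6$ this is the convention for $K_c$ in Ref. [3]. For $\lambda=0$, replace $D$ by $\partial_\lambda D$.

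### 3.2 Scattering properties and bound states

Write $\theta=kr-(\lambda-\frac12)\pi/2$, so that $u\sim\sin(\theta+\delta)$ at large $r$. At $\kappa=\mp ik$, the function $\kappa^\lambda\sqrt r\,\chi$ behaves as $e^{\pm i\theta}$, with the same positive prefactor for both signs. Taking Wronskians gives

$$e^{2i\delta}=\frac{\mathcal J(ik)}{\mathcal J(-ik)}. \tag{24}$$

Bound states are the zeros of $\mathcal J$ at $\kappa>0$:

$$\mathcal D(\kappa)=0\quad\text{(repulsive core)},\qquad K_c=\tan\arg\mathcal D_+(\kappa)\quad\text{(attractive core)}. \tag{25}$$

In particular, Eqs. (10), (24) and (25) give the phase shifts and the whole bound spectrum of the Lennard-Jones potential.

Complete absorption at short range selects $\varphi_-$, that is, $K_c=-i$. For a single power at $\kappa=-ik$, one has $W[\chi,\bar\chi]=-i\pi$ and $W[\varphi_-,\bar\varphi_-]=i\pi b/2$. The Plücker identity for these four solutions gives $|F_-(-ik)|^2-|F_-(ik)|^2=\pi^2b/2$. The capture probability is therefore

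$$1-|e^{2i\delta}|^2=\frac{2\pi^2\varrho^2\,\tau^{2\lambda}}{b\,\big|D(\tau e^{-i\pi/2-i\pi/b})\big|^2},\qquad \tau=\tfrac k2|\eta|^{1/b}. \tag{26}$$

For $n=6$, put $\beta=|g_0|^{1/4}$, so that $|t|=|\kappa|\beta/4$. Equations (19)–(21) then reproduce the following leading terms of Ref. [3].

- In the repulsive 3D $s$ wave, $\delta\simeq-2\Gamma(3/4)\,k\beta/\Gamma(1/4)$.
- In the repulsive 2D $s$ wave, $\tan\delta\simeq\pi/(2\ln k\beta+3\gamma-4\ln2)$.
- For attractive 2D bound states with $m=0$, $K_c\simeq\pi/(4\ln\kappa\beta+6\gamma-8\ln2)$.
- For attractive 2D bound states with $m\ge2$, $K_c\simeq-(\kappa\beta)^2/[4(m^2-1)]$. This gives the coefficients $1/12$ and $1/32$ at $m=2$ and $m=3$.

## 4. Conclusions

One explicit determinant solves the radial problem for every finite sum of inverse powers with real exponents above two. It includes the Lennard-Jones case left open in Ref. [3]. For a single power, the solution is a factorially convergent series with an explicit error bound. Appendix D shows why power series cannot achieve this for irrational exponents.

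The results concern isotropic, single-channel problems. For sums of powers, two cases are obtained as limits: the 2D $s$ wave, and one of the two determinants needed for an attractive core at positive energy. We have not studied numerical efficiency. The number of terms required by Eq. (15) grows as a power of the energy.

## Appendix A. Existence of the determinant

The poles of $m_a$ are $\lambda,\lambda+a,\dots$, and its zeros are $-\lambda-a,-\lambda-2a,\dots$. Stirling's formula gives, uniformly for bounded real $s$,

$$|m_a(s+iy)|\asymp|y|^{-1-2s/a}\qquad(|y|\to\infty). \tag{A1}$$

The Gamma recursion gives

$$m_a(z)m_a(-z)=\frac1{\lambda^2-z^2},\qquad m_a(-z-a)=\frac{\lambda^2-z^2}{a^2}\,m_a(-z). \tag{A2}$$

The same relations hold for $b$. Thus $\Omega(z)\Omega(-z)=1$, the operator $\Omega(\partial)$ is unitary, and

$$\mathcal X=P(1-R+\mathcal Y). \tag{A3}$$

**The operator $\mathcal Y$.** We use two results from Ref. [14].

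1. If $h$ decays exponentially, $|\rho(iy)|\le\mathrm{const}\,(1+|y|)^{-\alpha}$ and $p\alpha>1$ with $p\ge1$ an integer, then $\rho(\partial)h$ lies in the Schatten class $\mathfrak S_p$ (Theorems 4.1 and 4.5).
2. If $\mathcal Y\in\mathfrak S_p$, then $(1+\mathcal Y)\exp\sum_{\ell=1}^{p-1}(-\mathcal Y)^\ell/\ell-1$ is trace class (Lemma 9.1). The associated determinant is written $\det_p(1+\mathcal Y)$.

For $j\ge1$, $h_j$ decays exponentially at both ends, and its multiplier in $\mathcal Y$ has $\alpha=2-2b_j/b$. Hence $\mathcal Y\in\mathfrak S_p$.

**The operator $\mathcal X$.** Put $\rho_j(z)=m_a(-z)m_b(-z-b_j)$. Choose $c_j\ne\lambda$ slightly below $\min(a,b_j)$. On $\operatorname{Re}z=-c_j$, the function $\rho_j$ decays with exponent

$$2+2c_j/a+2(c_j-b_j)/b>1.$$

Its only possible pole in $-c_j\le\operatorname{Re}z\le0$ is $z=-\lambda$. Shifting the contour, first on test functions, gives

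$$f\rho_j(\partial)h_j=(fe^{-c_jx})\,\rho_j(\partial-c_j)\,(e^{c_jx}h_j)+\text{residue}.$$

Both bracketed functions are in $L^2$, and the shifted symbol is in $L^1$. The first term is therefore a product of two Hilbert–Schmidt operators. The residue occurs only if $\lambda<c_j$. Its kernel is a multiple of $f(x)e^{-\lambda x}e^{\lambda x'}h_j(x')$, which is a bounded operator of rank one. Hence $\mathcal X$ is trace class.

All these factors depend holomorphically on $\xi$ and the $g_j$ in the relevant norms. So $\mathcal D$ exists and is holomorphic. A real translation of $x$ is a unitary conjugation, which proves the invariance for real $s$. Analytic continuation proves it for complex $s$. The admissible $s$ form a strip, so the extension is single-valued in $\ln t$ and $g_j\eta^{-b_j/b}$.

## Appendix B. Proof of Theorem 1

Let $\mathcal H=H^1(\mathbb R)$, with $\|\psi\|_{\mathcal H}^2=\int(|\psi'|^2+\lambda^2|\psi|^2)$. For a locally bounded $Q\ge0$, let $A_Q$ be the self-adjoint operator in $\mathcal H$ with closed form $\int Q|\psi|^2$. Put $P_Q=A_Q(1+A_Q)^{-1}$.

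### B.1 Diagonalizing each wall

By Eq. (A2), $\mathcal U_a=m_a(\partial)$ and $\mathcal U_b=m_b(-\partial)$ are unitary from $L^2$ onto $\mathcal H$. The function $m_a$ is bounded, holomorphic and zero-free in $-a/2\le\operatorname{Re}z\le0$. On $\operatorname{Re}z=-a/2$ its two Gamma functions are complex conjugates, so $|m_a|=1/a$ there.

The Paley–Wiener theorem gives

$$\|e^{ax/2}\mathcal U_av\|_2=a^{-1}\|e^{ax/2}v\|_2$$

whenever the right side is finite. Such functions $\mathcal U_av$ include $C_c^\infty$, since $1/m_a$ grows only polynomially in the strip. As $C_c^\infty$ is a form core, the two closed forms coincide. The same argument applies with $x\to-x$. Thus, for $\kappa>0$,

$$\mathcal U_a^{-1}A_U\mathcal U_a=\xi e^{ax},\qquad \mathcal U_b^{-1}A_{e^{-bx}}\mathcal U_b=b^{-2}e^{-bx}. \tag{B1}$$

Since $\mathcal U_b^{-1}\mathcal U_a=\Omega(\partial)$, we obtain $\mathcal U_b^{-1}P_U\mathcal U_b=P$.

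### B.2 The subleading terms

Allow complex couplings with $|\arg\eta|<\pi$. For $v\in L^2$, put $w=Rv$. Then $e^{-bx}w\in L^2$, so $\hat w$ is holomorphic in $0<\operatorname{Re}z<b$. Also, $\mathcal U_bw$ lies in $\mathcal Q=\{\psi\in\mathcal H:e^{-bx/2}\psi\in L^2\}$.

For $\psi\in C_c^\infty$, Parseval's formula and a contour shift by $b_j$ give

$$\int\bar\psi\,e^{-b_jx}\,\mathcal U_bw\,dx=\int_{i\mathbb R}\overline{\hat\psi(z)}\,m_b(-z-b_j)\,\hat w(z+b_j)\frac{dz}{2\pi i}.$$

By Eq. (A2), the right side equals $\langle\psi,\mathcal U_b\,m_b(\partial)m_b(-\partial-b_j)e^{-b_jx}w\rangle_{\mathcal H}$. For $j=0$, the multiplier $m_b(z)m_b(-z-b)$ equals $b^{-2}$. Summing over $j$ and using $(1+\eta e^{-bx})w=v$, we find

$$\langle\psi,\mathcal U_bRv\rangle_{\mathcal H}+\int V\bar\psi\;\mathcal U_bRv\,dx=\langle\psi,\mathcal U_b(1+\mathcal Y)v\rangle_{\mathcal H}. \tag{B2}$$

This extends to all $\psi\in\mathcal Q$, because $|V|\le\mathrm{const}\,(1+e^{-bx})$.

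Now take $\kappa,g_0>0$ and all $g_j\ge0$. Equation (B2) then reads $(1+A_V)\mathcal U_bR=\mathcal U_b(1+\mathcal Y)$. Hence $1+\mathcal Y$ is injective, and it is invertible because $\mathcal Y$ is compact. With Eq. (A3),

$$\mathcal U_b^{-1}P_UP_V\mathcal U_b=\mathcal X(1+\mathcal Y)^{-1},\qquad \mathcal D={\det}_p(1+\mathcal Y)\,\det(1-P_UP_V). \tag{B3}$$

In particular, $P_UP_V$ is trace class.

### B.3 Identifying the Wronskian

Keep these positive parameters. For integrable $Q\ge0$, the operator $A_Q$ is trace class. The Jost–Pais formula [14, 15] states that

$$\det(1+A_Q)=\mathsf w(Q)/2\lambda,$$

where $\mathsf w(Q)$ is the Wronskian of the solutions behaving as $e^{-\lambda x}$ at $+\infty$ and as $e^{\lambda x}$ at $-\infty$.

Neither $U$ nor $V$ is integrable, so truncate them: $U_L=U\mathbf 1_{x<L}$ and $V_M=V\mathbf 1_{x>-M}$. The identity

$$1+A_Q+A_{Q'}=(1+A_Q)(1-P_QP_{Q'})(1+A_{Q'})$$

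gives

$$\det(1-P_{U_L}P_{V_M})=\frac{2\lambda\,\mathsf w(U_L+V_M)}{\mathsf w(U_L)\,\mathsf w(V_M)}. \tag{B4}$$

We let $L\to\infty$ first, and then $M\to\infty$.

**Left side.** Monotone convergence of closed forms [16] gives $P_{U_L}\uparrow P_U$ and $P_{V_M}\uparrow P_V$ strongly. The first limit passes through the determinant because $P_{V_M}$ is trace class.

For the second limit, use the operators $P_U^{1/2}P_{V_M}P_U^{1/2}$, which give the same determinants. They increase strongly to $P_U^{1/2}P_VP_U^{1/2}$. This positive operator has the same nonzero spectrum as $P_UP_V$, with multiplicities, so it is trace class. The convergence is therefore in trace norm, and the limit of the left side is $\det(1-P_UP_V)$.

**Right side.** Let $\psi_1$ and $\psi_0$ behave as $e^{\lambda x}$ at $-\infty$, for the potentials $U+V_M$ and $U$ respectively. Explicitly, $\psi_0=\Gamma(1+\lambda)(2/\kappa)^\lambda I_\lambda(\kappa e^x)$. Both solutions are positive and increasing, and their logarithmic derivatives are asymptotic to $\kappa e^x$.

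Evaluate the Wronskians at $x=L$. There the right-hand Jost solutions and their derivatives agree with those of $e^{-\lambda x}$ up to factors $1+o(1)$. Hence

$$\frac{\mathsf w(U_L+V_M)}{\mathsf w(U_L)}\to\lim_{x\to\infty}\frac{\psi_1}{\psi_0}=\frac{W[\chi,\psi_1]}{\Gamma(1+\lambda)(2/\kappa)^\lambda}.$$

The last equality uses $\chi\sim K_\lambda$ and $W[K_\lambda,I_\lambda]=1$. In it, $\chi$ is the solution (4) on $x\ge-M$.

Next, let $\chi_0\sim e^{-\lambda x}$ be the zero-energy solution decaying at $+\infty$, and put $F_0=W[\chi_0,\varphi|_{\kappa=0}]$. Both $\chi$ and $\chi_0$ are positive and decreasing. At $-\infty$, their logarithmic derivatives are asymptotic to $-V^{1/2}$. Evaluating at $x=-M$ gives

$$\frac{W[\chi,\psi_1]}{\mathsf w(V_M)}\to\lim_{x\to-\infty}\frac\chi{\chi_0}=\frac F{F_0},$$

since the asymptotic form of $\varphi$ is independent of $\kappa$. Therefore

$$\det(1-P_UP_V)=\frac{2}{\Gamma(\lambda)}\Big(\frac\kappa2\Big)^\lambda\frac{F}{F_0}. \tag{B5}$$

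### B.4 General couplings and the Green function

Equations (B3) and (B5) imply

$$\kappa_1^\lambda F(\kappa_1)\,\mathcal D(\kappa_2)=\kappa_2^\lambda F(\kappa_2)\,\mathcal D(\kappa_1). \tag{B6}$$

A change of $x_0$ multiplies both sides by the same nonzero factor. So Eq. (B6) continues analytically to all real $g_j$ with $j\ge1$, and to $|\arg\xi|,|\arg\eta|<\pi$. By continuity it also holds on the boundary, wherever $\mathcal D$ is defined. It remains to show that neither $F$ nor $\mathcal D$ vanishes identically in $\kappa$.

Take $\kappa>0$ and complex couplings with $|\arg\eta|<\pi$. Suppose that $(1+\mathcal Y-\mathcal X)v=(1-P)v_0$, and put $w=Rv$. By Eq. (A3),

$$w=(1-P)\,[\,w+v_0-(1+\mathcal Y)v\,].$$

Thus $\psi=\mathcal U_bw$ lies in the domain of $A_U$, and $A_U\psi=\mathcal U_b[v_0-(1+\mathcal Y)v]$. Adding Eq. (B2) gives

$$\langle\psi_*,\psi\rangle_{\mathcal H}+\int(U+V)\bar\psi_*\psi\,dx=\langle\psi_*,\mathcal U_bv_0\rangle_{\mathcal H} \tag{B7}$$

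for every $\psi_*$ in both form domains.

Put $\vartheta=\arg\eta$. For large $\kappa$, the function $e^{-i\vartheta/2}(\lambda^2+U+V)$ has positive real part everywhere. Indeed, the leading term of $V$ dominates far to the left, and $U$ dominates elsewhere. Taking $v_0=0$ and $\psi_*=\psi$ then forces $v=0$. Hence $\mathcal D\ne0$ for large $\kappa$. The same argument excludes a solution decaying at both ends, so $F\ne0$ too.

For $\arg\eta=\pm\pi$, an imaginary translation reduces $\mathcal D\not\equiv0$ to the case just treated. In this case $F\ne0$ for $\kappa>0$, because $\varphi$ carries a nonzero current while $\chi$ is real. This proves Eq. (11). Continuity of $F$ supplies the limits at the two remaining values of $\arg t$.

Finally, $\hat v_x(z)=m_b(z)e^{-zx}$ by the Mellin transform of $J_{2\lambda/b}$. Thus $\mathcal U_bv_x$ is the function $e^{-\lambda|\cdot-x|}/2\lambda$, the reproducing kernel of $\mathcal H$. With $v_0=v_{x'}$, Eq. (B7) says that $\psi=G(\cdot,x')$, and $\psi(x)=\langle v_x,Rv\rangle$. This is Eq. (12) for large $\kappa>0$. Analytic continuation gives the rest. ∎

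## Appendix C. Proof of Theorem 2

**The bound.** By Eq. (A1), $|\Omega(c+iy)|\asymp|y|^{-2c(1/a+1/b)}$, which is integrable by Eq. (13). The inequality $|\sin(\alpha+iy)|\ge|\sin\alpha|\cosh y$ gives

$$|\xi^{\zeta/a}\sigma_a(\zeta)|\le\frac{2\pi}{a\,s_a}\,|\xi|^{\operatorname{Re}\zeta/a}\qquad(2c_0\le\operatorname{Re}\zeta\le2c,\ |\arg\xi|\le\pi),$$

and likewise for $b$. Absorb the phases of $\xi$ and $\eta$ into the two determinants in Eq. (14). Hadamard's inequality and $N^N\le e^NN!$ now give Eq. (15). The series is therefore holomorphic inside the sector and continuous on its closure.

**The Wronskian.** First take $\lambda>c$ and $\xi,\eta>0$. The nonzero eigenvalues of $\mathcal X$ are those of $BB^*$, where $B=f^{1/2}\Omega(-\partial)(1-R)^{1/2}$. Shifting the contour gives the real kernel

$$B(s,s')=f(s)^{1/2}\,(1-R(s'))^{1/2}\int_{\mathcal C}e^{-z(s-s')}\,d\omega(z). \tag{C1}$$

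It is square integrable because $2c<\min(a,b)$.

Insert Eq. (C1) into $\operatorname{tr}(BB^*)^N$. All integrals converge absolutely. By Eq. (8), each $s$ integral produces a kernel of $\Sigma_a$, and each $s'$ integral produces a kernel of $\Sigma_b$. Thus

$$\operatorname{tr}\mathcal X^N=\operatorname{tr}(\Sigma_a\Omega\,\Sigma_b\Omega)^N\qquad(N\ge1).$$

The two Fredholm determinants are therefore equal. Expanding the second and applying the Cauchy–Binet formula gives $\det(1-\mathcal X)=\sum_N(-1)^ND_N$.

At zero energy, $\varphi=K_\nu(2\eta^{1/2}e^{-bx/2})$ exactly, so $F_0=\frac b2\Gamma(1+\nu)\eta^{-\lambda/b}$. Equation (B5) now gives Eq. (16).

For a given $\lambda_0>0$, fix a contour $\mathcal C$ passing to the left of $\lambda_0$. Both sides of Eq. (16) are holomorphic in $\lambda$ near $[\lambda_0,\infty)$, since the poles of $\Omega$ stay to the right of $\mathcal C$. The equality therefore holds at $\lambda_0$. Analytic continuation and continuity extend it to $|\arg\xi|,|\arg\eta|\le\pi$.

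**The case $\lambda=0$.** Straighten the contour. Since $\operatorname{Res}_{z=\lambda}\Omega=-\varrho$, this adds the point mass $\varrho$ at $\lambda$. At most one $z_j$ and one $w_j$ can occupy it. When both do, each determinant has at most a simple pole at $\lambda=0$, and the factor $\varrho^2=O(\lambda^2)$ cancels these poles.

Each $D_N$ is thus holomorphic near $\lambda=0$. Hadamard's inequality bounds it by $\mathrm{const}^N/N!$ on a small circle, and hence inside the circle. Termwise differentiation is justified, and $\varrho=2\lambda+O(\lambda^2)$ gives the stated formula.

**The Green function.** Take $\lambda>c$, $\xi,\eta>0$ and $t$ small. Then $\|B\|^2=O(t^{2c})<1$. Equation (12) is a matrix element of

$$(1-P_V)(1-P_UP_V)^{-1}(1-P_U).$$

This expands into the sum of all alternating words in $-P_U$ and $-P_V$. The empty word gives $e^{-\lambda|x-x'|}/2\lambda$.

Evaluate the other words between reproducing kernels, using Eqs. (B1), (C1) and (8). Each $P_U$ becomes $\Sigma_a$, each $P_V$ becomes $\Sigma_b$, and adjacent letters are joined by $\Omega$. The two ends carry $e_a$ or $e_b$, according to the end letter. These end factors are integrable on $\mathcal C$ by Eq. (A1). The resulting series is the iterative solution of Eqs. (17) and (18).

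Eliminating $\Phi_b$ from Eq. (17) leaves the kernel $\Sigma_a\Omega\Sigma_b\Omega$, whose determinant is $D$. After multiplication by $D$, the right side of Eq. (18) is given by Fredholm's first minor. The kernels are bounded and the measure is finite, so this minor has the same analyticity and continuity as $D$. So does $DG=(2\varrho/b)\,t^\lambda\varphi\chi$. The identity therefore extends to the full range. ∎

## Appendix D. Failure of power series for irrational exponents

For irrational $b$, Eq. (2) has no period in the complex $x$ plane, so there is no Floquet exponent. The natural substitute for a Floquet solution is a double series. For a single power in the 2D $s$ wave, it is

$$\psi=\sum_{N,N'\ge0}c_{NN'}\,(\kappa^2e^{ax})^N(g_0e^{-bx})^{N'},\qquad (aN-bN')^2c_{NN'}=c_{N-1,N'}+c_{N,N'-1},$$

with $c_{00}=1$ and with coefficients of negative index equal to zero. Put $M=\max(a,b)$ and $\Theta=(|\kappa|^2/M^2)^{1/a}(|g_0|/M^2)^{1/b}$.

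**Proposition.** *For every irrational $b$, this series diverges at every $x$ when $\Theta\ge1$. It diverges at every $x$ and every nonzero energy if*

$$\liminf_{N\to\infty}\Big(\min_{N'}|aN-bN'|\Big)^{1/N}=0.$$

*The latter condition holds on a dense $G_\delta$ set of exponents.*

*Proof.* The coefficient $c_{NN'}$ is a sum of positive weights over monotone lattice paths from the origin. Each point $(j,j')$ visited after the origin contributes a factor $(aj-bj')^{-2}$.

Suppose $s=aN-bN'$ satisfies $|s|\le M$. Build a path by increasing $j$ when $aj-bj'\le0$, and increasing $j'$ otherwise. Once one index reaches its final value, increase only the other. Along this path $|aj-bj'|\le M$, so

$$c_{NN'}\ge s^{-2}M^{-2(N+N'-1)}.$$

At fixed $x$, the corresponding term has modulus at least $\mathrm{const}\cdot s^{-2}\Theta^{aN}$. Every large $N$ has such an $N'$, so the terms fail to tend to zero in both cases. The usual Liouville construction shows that the arithmetic condition defines a dense $G_\delta$ set. ∎

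Theorems 1 and 2 hold for these exponents without change.
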